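\documentclass[draftcls,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\jet}[1]{\boldsymbol{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{Convergence rates for Gaussian ODE filters of arbitrary order on irregular grids and stiff problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper is concerned with the global error of Gaussian ODE filters. These solvers of initial value problems run a Kalman filter on a Gauss--Markov model of the solution and of its first $q$ derivatives. Kersting, Sullivan and Hennig proved a global rate for $q=1$ and left the case $q\geq2$ open. We show that, for every $q$, the filters with zeroth order, first order or approximate linearization converge with order $q+1$ on quasi-uniform grids, and that this order is exact. With a suitable observation noise, the same order holds on every grid, whatever the ratios of the steps. For stiff semilinear problems we obtain order $q$ with a constant that depends neither on the stiffness nor on the dimension. The proofs rest on a Lyapunov argument for the Kalman filter with irregular samples, and never use the values of the gains.
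\end{abstract}

\section{Introduction}
\label{sec-intro}

Over the last decade the Kalman filter has become a tool for the numerical solution of differential equations, see the monograph \cite{HOK} and its bibliography. The resulting \emph{Gaussian ODE filters} return an approximate solution together with a covariance matrix meant to describe its error. We study them in the following setting. Consider the initial value problem
\begin{equation}
\label{eq-ode}
y'(t)=f(t,y(t)),\quad t\in[0,T],\qquad y(0)=y_0\in\RR^d ,
\end{equation}
and a grid $0=t_0<t_1<\dots<t_N=T$ with largest step $h$. Given an integer $q\geq1$, the solver models $(y,y',\dots,y^{(q)})$ as a continuous-time Gauss--Markov process. At each node it predicts a value $p$ of the solution, linearizes $f$ around $p$ with some matrix $J(t,p)$, and conditions the process on the linearized equation. A step costs one evaluation of $f$. Three choices of $J$ are common:
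\begin{itemize}
\item The zeroth order filter, or EK0, takes $J=0$ \cite{SSH,KSH}.
\item The first order filter, or EK1, takes $J=\partial_yf$ \cite{TKSH}.
\item Intermediate filters take an approximation of $\partial_yf$, such as its diagonal \cite{KBSH} or the linear part of a semilinear vector field \cite{BHT}.
\end{itemize}

In experiments these filters converge at high order, for $q$ as large as $11$ \cite{KH}. Much less has been proved. Kersting, Sullivan and Hennig \cite{KSH} showed that the local error of the EK0 is $O(h^{q+1})$. They obtained a global error $O(h^q)$ for $q=1$, a uniform grid and an integrated Wiener prior, and left the extension to $q\geq2$ open, see also \cite{HOK}. Their proof uses the steady state of the Riccati recursion, which is explicit when $q=1$.

We solve this problem for every $q$, and obtain three results.
\begin{itemize}
\item All the filters above have global order $q+1$ on quasi-uniform grids. This is one more than the order asked for, and it cannot be improved.
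\item If the observation at a node is given a variance inversely proportional to the step, the order is $q+1$ on \emph{every} grid. Without observation noise this is false.
\item If $J$ contains the stiff part of a dissipative semilinear problem, the error is at most $Ch^q$ times a Sobolev norm of the solution. The constant $C$ does not depend on the stiffness or on $d$.
\end{itemize}

Our starting point is the analysis by Hachem, Moulines and Roueff \cite{HMR} of a detection problem with irregular samples. To show that the Kalman filter is stable when its gains are not explicit and its data do not follow the model, they follow the quadratic form of the covariance matrix along the adjoint of the filter recursion. This form is monotone, and it yields a contraction \cite[Lemma~1]{HMR}; they trace the argument to \cite{AM,Guo}. An ODE filter is also a Kalman filter with irregular samples and data that do not follow the model. However, the constants of \cite{HMR} need a stable signal and a fixed observation matrix, and the contraction must here be uniform as $h\to0$. We therefore keep the increments of the quadratic form as a measure on the time axis. The error of the solver is controlled by the mass of this measure, and the additional order comes from the fact that little of the mass lies near the final time.

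Apart from \cite{KSH}, the closest contributions are \cite{SSH,TKSH,TSH}. In \cite{SSH} the EK0 is identified with a Nordsieck method, which is of third order when $q=2$ and the gains are frozen at their steady state. In \cite{TKSH} the EK1 is shown to be A-stable on the linear test equation. Tronarp, S\"arkk\"a and Hennig \cite{TSH} prove order $q$ for the maximum a posteriori trajectory, which solves a global constrained optimization problem. It is given by the Kalman smoother when $f$ is affine, but is not the output of a filter in general, and the constants depend on the derivatives of $f$. The idea of combining a Sobolev norm with an inequality for functions with scattered zeros is taken from \cite{TSH}. To our knowledge, no global rate was available for the nonlinear filters at arbitrary $q$, and none that is uniform in the stiffness. We also borrow three classical devices: positive quadrature on scattered nodes \cite{MNW}, its use in the energy estimate for collocation methods \cite{Wanner}, and exponential weights in energy identities \cite{Agmon}.

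Section~\ref{sec-main} defines the filter and states the main results, which are proved in Section~\ref{sec-proofs}. Section~\ref{sec-discussion} treats special cases and the sharpness of the rates. The proofs depend on a stability inequality for sampled dissipative equations, established in Appendix~\ref{anx-stability}. The two other appendices collect technical lemmas and the proofs for Section~\ref{sec-discussion}.

\section{The Convergence Rates}
\label{sec-main}

We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ for the operator norm of a matrix or the $L^2$ norm of a function. The $L^2$ norm on an interval $I$ is $\|\cdot\|_I$, and $\cH^m$ is the Sobolev space of $\RR^d$-valued functions with $m$ derivatives in $L^2$. Fix real numbers $a_0,\dots,a_q$ and put
\[
\cD\eta=\eta^{(q+1)}+\sum_{j=0}^qa_j\eta^{(j)},\qquad \jet{\eta}=(\eta,\eta',\dots,\eta^{(q)}),\qquad \eta\in\cH^{q+1}.
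\]
Let $E_j$ be the matrix such that $E_j\jet\eta=\eta^{(j)}$. Let $B=E_q^\T$, and let $F$ be the block companion matrix for which $\jet\eta'=F\jet\eta+B\,\cD\eta$. The prior is the solution of
\[
\rmd X(t)=FX(t)\,\rmd t+B\,\rmd W(t),
\]
where $W$ is a $d$-dimensional Brownian motion. The usual $q$ times integrated Wiener process corresponds to $a_0=\dots=a_q=0$. The integrated Ornstein--Uhlenbeck process is another example.

Put $h_k=t_k-t_{k-1}$, so that $h=\max_kh_k$, and
\[
\Phi_k=\rme^{h_kF},\qquad Q_k=\int_0^{h_k}\rme^{uF}BB^\T\rme^{uF^\T}\rmd u .
\]
Given observation variances $r_k\geq0$, the filter computes, for $k=1,\dots,N$,
\begin{align}
m_k^-&=\Phi_km_{k-1}, & P_k^-&=\Phi_kP_{k-1}\Phi_k^\T+Q_k, \label{eq-predict}\\
p_k&=E_0m_k^-, & H_k&=E_1-J_kE_0,\quad J_k=J(t_k,p_k), \nonumber\\
S_k&=H_kP_k^-H_k^\T+r_k\Id, & K_k&=P_k^-H_k^\T S_k^{-1}, \nonumber\\
m_k&=m_k^-+K_k\big(f(t_k,p_k)-E_1m_k^-\big), & P_k&=(\Id-K_kH_k)P_k^- . \label{eq-update}
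\end{align}
The pair $(F,B)$ is controllable, so $Q_k>0$. Since $H_k$ has full row rank, $S_k$ is invertible even when $r_k=0$, which is the usual choice. The approximation of $y(t_k)$ is $E_0m_k$, and its reported covariance is $E_0P_kE_0^\T$. Multiplying all the $Q_k$ and $r_k$ by one constant does not change the means.

\begin{assumption}
\label{ass-main}
The problem and the filter satisfy three conditions.
\begin{enumerate}[(i)]
\item Problem \eqref{eq-ode} has a solution $y\in\cH^{q+1}$.
\item There are $\mu,L,M\geq0$ and $R\in(0,\infty]$ such that, for $t\in[0,T]$, $|p-y(t)|\leq R$ and $v\in\RR^d$,
\begin{gather*}
v^\T J(t,p)v\leq\mu|v|^2,\\
\big|f(t,p)-f(t,y(t))-J(t,p)(p-y(t))\big|\leq L|p-y(t)|+M|p-y(t)|^2 .
\end{gather*}
\item The filter starts from $m_0=\jet y(0)$ and $P_0=0$.
\end{enumerate}
\end{assumption}

Condition (ii) puts no bound on $\|J\|$. For the EK0, $L$ is a Lipschitz constant of $f$ and $\mu=M=0$. For the EK1 with a Lipschitz Jacobian, one can take $L=0$. The initialization (iii) is the standard one \cite{KH}: the derivatives at $0$ are obtained by differentiating \eqref{eq-ode}.

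The grid and the variances enter our bounds through two numbers. Let $\ell_k=\min(h_k,h_{k+1})$ for $k<N$ and $\ell_N=h_N$, and define
\begin{equation}
\label{eq-DeltaGamma}
s_k=\ell_k^{2q-1}+r_k,\qquad \Delta^2=h^{2q}+\sum_{k=1}^Nh_k^2r_k,\qquad \Gamma=\Delta^2\sum_{k=1}^N\frac1{s_k}.
\end{equation}
On a uniform grid without noise, $\Delta=h^q$ and $\Gamma=T$. The first result concerns the Riccati recursion alone.

\begin{proposition}
\label{prop-cov}
Suppose that $P_0=0$ and that $v^\T J_kv\leq\mu|v|^2$ for all $v$ and all $k<n$. Then
\[
\|E_0P_nE_0^\T\|\leq\|E_0P_n^-E_0^\T\|\leq C\Delta^2,
\]
where $C$ depends only on $q$, $(a_j)$, $T$ and $\mu$.
\end{proposition}

The next theorem bounds the error, with constants that involve neither $\|J\|$ nor $d$.

\begin{theorem}
\label{th-stiff}
Let Assumption~\ref{ass-main} hold. There is a constant $C$, depending only on $q$, $(a_j)$, $T$ and $\mu$, with the following property. Put
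\[
\Lambda=C\,\|\cD y\|\exp(CL^2\Gamma),
\]
and suppose that $\Lambda\Delta\leq R$ and $M\Lambda\Delta\sqrt\Gamma\leq1$. Then, for $1\leq n\leq N$,
\begin{equation}
\label{eq-order-q}
|p_n-y(t_n)|\leq\Lambda\Delta,\qquad |E_0m_n-y(t_n)|\leq\Lambda\Delta .
\end{equation}
Moreover, for every $v\in\RR^d$,
\begin{equation}
\label{eq-calibration}
|v^\T(E_0m_n-y(t_n))|\leq\Lambda\,\big(v^\T E_0P_nE_0^\T v\big)^{1/2}.
\end{equation}
\end{theorem}

By \eqref{eq-calibration}, the solution lies within $\Lambda$ reported standard deviations of the mean in every direction.

When $J$ is bounded and the solution has one more derivative, we gain one order. Say that the grid and the variances are \emph{$(b,\rho)$-balanced} if
\begin{equation}
\label{eq-balanced}
h\leq b,\qquad h_kr_k\leq\rho\,b^{2q},\qquad h_ks_k\geq b^{2q}/\rho\qquad(1\leq k\leq N).
\end{equation}

\begin{theorem}
\label{th-super}
Let Assumption~\ref{ass-main} hold. Suppose in addition that $y\in\cH^{q+2}$, and that $\|J(t,p)\|\leq L'$ whenever $|p-y(t)|\leq R$. Let $\rho\geq1$. There are constants $C$ and $b_0>0$, depending only on $q$, $(a_j)$, $T$, $L$, $L'$, $M$, $R$, $\rho$ and $\|\cD y\|_{\cH^1}$, such that for every $(b,\rho)$-balanced choice with $b\leq b_0$,
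\[
\max_{1\leq n\leq N}|E_0m_n-y(t_n)|\leq C\,b^{q+1}.
\]
\end{theorem}

Both theorems are deterministic statements about a given grid, so they also apply to a grid chosen during the run.

\section{Proofs}
\label{sec-proofs}

We first represent the error through the adjoint of the filter recursion. Proposition~\ref{prop-cov} and Theorem~\ref{th-stiff} then follow from the stability inequality of Appendix~\ref{anx-stability}, and Theorem~\ref{th-super} from a weighted form of the representation.

Fix $n\geq1$ and a unit vector $v\in\RR^d$. Once the filter has been run, the $J_k$ are fixed matrices. We treat the update and the prediction at time $t_n$ together. In the \emph{predicted version} of the statements below, $K_n$ is replaced by $0$, so that $(m_n,P_n)$ stands for $(m_n^-,P_n^-)$ and the terms of index $n$ disappear from all sums. Define the defects
\[
\delta_k=f(t_k,p_k)-f(t_k,y(t_k))-J_k(p_k-y(t_k)).
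\]
Starting from $x_n=E_0^\T v$, define backwards
\[
w_k=K_k^\T x_k,\qquad x_k^-=x_k-H_k^\T w_k,\qquad x_{k-1}=\Phi_k^\T x_k^- ,
\]
and put $G(t)=B^\T\rme^{(t_k-t)F^\T}x_k^-$ for $t_{k-1}<t<t_k$. Let $g\in\cH^{q+1}(0,t_n)$ solve $\cD g=G$ with $\jet g(0)=0$. Finally, let $\sigma^2=v^\T E_0P_nE_0^\T v$, and define a measure on $[0,t_n]$ by
\[
\cE(A)=\int_A|G|^2+\sum_{k\leq n,\ t_k\in A}r_k|w_k|^2 .
\]
Part (a) of the next lemma is the Lyapunov computation of \cite[Lemma~1]{HMR}, kept as an identity.

\begin{lemma}
\label{lm-adjoint}
Suppose that $P_0=0$.
\begin{enumerate}[(a)]
\item We have $\cE([0,t_n])=\sigma^2$.
\item For every $\eta\in\cH^{q+1}$ with $\jet\eta(0)=0$,
\[
v^\T\eta(t_n)=\sum_{k\leq n}w_k^\T H_k\jet\eta(t_k)+\int_0^{t_n}G^\T\cD\eta .
\]
\item If $m_0=\jet y(0)$, then
\[
v^\T(E_0m_n-y(t_n))=\sum_{k\leq n}w_k^\T\delta_k-\int_0^{t_n}G^\T\cD y .
\]
\item We have $v^\T g(t_n)=\sigma^2$, and $g'(t_k)-J_kg(t_k)=r_kw_k$ at every node where an update is performed.
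\end{enumerate}
\end{lemma}

\begin{proof}
The covariance update can be written as
\[
P_k=(\Id-K_kH_k)P_k^-(\Id-K_kH_k)^\T+r_kK_kK_k^\T .
\]
With \eqref{eq-predict} this gives
\[
x_k^\T P_kx_k-x_{k-1}^\T P_{k-1}x_{k-1}=(x_k^-)^\T Q_kx_k^-+r_k|w_k|^2=\cE((t_{k-1},t_k]),
\]
and (a) follows by summation.

For every $\eta\in\cH^{q+1}$, variation of constants gives
\begin{equation}
\label{eq-voc}
\jet\eta(t_k)=\Phi_k\jet\eta(t_{k-1})+\int_{t_{k-1}}^{t_k}\rme^{(t_k-t)F}B\,\cD\eta(t)\,\rmd t .
\end{equation}
Since $x_k=x_k^-+H_k^\T w_k$, we get
\[
x_k^\T\jet\eta(t_k)-x_{k-1}^\T\jet\eta(t_{k-1})=w_k^\T H_k\jet\eta(t_k)+\int_{t_{k-1}}^{t_k}G^\T\cD\eta ,
\]
which proves (b).

Put $e_k=m_k-\jet y(t_k)$ and $e_k^-=m_k^--\jet y(t_k)$. By \eqref{eq-ode}, $f(t_k,p_k)-E_1m_k^-=\delta_k-H_ke_k^-$. Hence $x_k^\T e_k=(x_k^-)^\T e_k^-+w_k^\T\delta_k$. By \eqref{eq-voc} applied to $y$,
\[
(x_k^-)^\T e_k^-=x_{k-1}^\T e_{k-1}-\int_{t_{k-1}}^{t_k}G^\T\cD y .
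\]
Summing over $k$ gives (c).

For (d), we show by induction that $\jet g(t_k)=P_kx_k$. This holds for $k=0$. If it holds for $k-1$, then \eqref{eq-voc} gives
\[
\jet g(t_k)=\Phi_kP_{k-1}\Phi_k^\T x_k^-+Q_kx_k^-=P_k^-(\Id-K_kH_k)^\T x_k=P_kx_k .
\]
Taking $k=n$ gives the first claim. At an update, $P_kH_k^\T=K_kS_k-K_k(S_k-r_k\Id)=r_kK_k$. Hence $H_k\jet g(t_k)=r_kw_k$.
\end{proof}

The vectors $w_k$ measure the sensitivity of the output to the defects. They are controlled locally by $G$, with no reference to $J_k$. Let $U_k=(t_k-\ell_k/2,\,t_k+\ell_k/2)\cap[0,t_n]$. These intervals are disjoint.

\begin{lemma}
\label{lm-weights}
There is a constant $C$, depending only on $q$, $(a_j)$ and $T$, such that $s_k|w_k|^2\leq C\,\cE(U_k)$ for $k\leq n$. In particular $\sum_{k\leq n}s_k|w_k|^2\leq C\sigma^2$.
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth function supported in $(-1/2,1/2)$ with $\chi(0)=1$, and put
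\[
\eta(t)=(t-t_k)\,\chi\big((t-t_k)/\ell_k\big)\,w_k .
\]
This function vanishes at $t_k$ and near every other node, and $\eta'(t_k)=w_k$. Thus $H_k\jet\eta(t_k)=w_k$, whatever $J_k$ is. By scaling, $\|\cD\eta\|\leq C\ell_k^{1/2-q}|w_k|$. Lemma~\ref{lm-adjoint}(b) gives
\[
|w_k|^2=-\int_0^{t_n}G^\T\cD\eta\leq C\ell_k^{1/2-q}|w_k|\,\|G\|_{U_k}.
\]
Hence $\ell_k^{2q-1}|w_k|^2\leq C\|G\|_{U_k}^2$, and it remains to add $r_k|w_k|^2$.
\end{proof}

\subsection*{Proof of Proposition~\ref{prop-cov} and Theorem~\ref{th-stiff}}

Suppose that $v^\T J_kv\leq\mu|v|^2$ for all vectors and all $k<n$. Apply Theorem~\ref{th-sampling} to $g$. By Lemma~\ref{lm-elementary}(c), Lemma~\ref{lm-adjoint}(a),(d) and the Cauchy--Schwarz inequality,
\[
\sup_{[0,t_n]}|g|\leq C\Big(h^q\|G\|+\sum_{k<n}h_kr_k|w_k|\Big)\leq C\Delta\sigma .
\]
Since $\sigma^2=v^\T g(t_n)$, we obtain in both versions
\begin{equation}
\label{eq-sigma}
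\sigma\leq C\Delta,\qquad \sup_{[0,t_n]}|g|\leq C\Delta^2 .
\end{equation}
As $P_n\leq P_n^-$, this proves Proposition~\ref{prop-cov}.

Now put
\[
Z_n=\|\cD y\|^2+\sum_{k\leq n}|\delta_k|^2/s_k,\qquad u_n=|p_n-y(t_n)| .
\]
Lemma~\ref{lm-adjoint}(a),(c) and Lemma~\ref{lm-weights} give
\begin{equation}
\label{eq-master}
|v^\T(E_0m_n-y(t_n))|\leq\sigma\|\cD y\|+C\sigma\Big(\sum_{k\leq n}|\delta_k|^2/s_k\Big)^{1/2}\leq C_1\sigma Z_n^{1/2}.
\end{equation}
In the predicted version, $Z_n$ is replaced by $Z_{n-1}$. If $u_k\leq R$ for all $k<n$, then \eqref{eq-sigma} applies, and taking the supremum over $v$ yields
\begin{equation}
\label{eq-un}
u_n\leq C_2\Delta Z_{n-1}^{1/2},\qquad |E_0m_n-y(t_n)|\leq C_2\Delta Z_n^{1/2}.
\end{equation}
Let $Z_*=\|\cD y\|^2\exp(2C_2^2L^2\Gamma+1)$. Choose the constant in the definition of $\Lambda$ so large that
\[
\Lambda^2\geq\max(C_1^2,C_2^2,2C_2^4)\,Z_* .
\]
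We prove by induction that $u_n\leq R$ and $Z_n\leq Z_*$. Note that $Z_0\leq Z_*$, and suppose that the claim holds for all indices below $n$. For $k\leq n$, \eqref{eq-un} gives $u_k\leq\Lambda\Delta\leq R$. Assumption~\ref{ass-main}(ii) then gives $|\delta_k|^2\leq2(L^2+M^2u_k^2)u_k^2$, so that
\[
Z_k\leq Z_{k-1}\Big(1+2C_2^2\,\frac{\Delta^2}{s_k}\,\big(L^2+C_2^2M^2\Delta^2Z_*\big)\Big).
\]
Multiplying these inequalities,
\[
Z_n\leq\|\cD y\|^2\exp\big(2C_2^2L^2\Gamma+2C_2^4M^2\Delta^2Z_*\Gamma\big)\leq Z_* ,
\]
because $2C_2^4M^2\Delta^2Z_*\Gamma\leq M^2\Lambda^2\Delta^2\Gamma\leq1$. The induction is complete. Now \eqref{eq-order-q} follows from \eqref{eq-un}, and \eqref{eq-calibration} from \eqref{eq-master}.

\subsection*{Proof of Theorem~\ref{th-super}}

From now on, constants may depend on the quantities listed in Theorem~\ref{th-super}, and we take $\mu=L'$. By \eqref{eq-balanced},
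\[
\Delta^2\leq(1+\rho T)b^{2q},\qquad 1/s_k\leq\rho\,h_kb^{-2q},\qquad \Gamma\leq C .
\]
For small $b$, Theorem~\ref{th-stiff} therefore applies and gives $u_k\leq\min(R,1)$ for all $k$. Consequently $\|J_k\|\leq L'$ and $|\delta_k|\leq(L+M)u_k$. Also, by \eqref{eq-sigma},
\begin{equation}
\label{eq-sigma-b}
\sigma\leq Cb^q,\qquad \sup|g|\leq Cb^{2q}.
\end{equation}
We shall integrate by parts in Lemma~\ref{lm-adjoint}(c), which requires bounds on the derivatives of $g$. Let $\kappa$ be the constant of Lemma~\ref{lm-quadrature}, and put $I_t=[\max(t-\kappa b,0),\,t)$.

\begin{lemma}
\label{lm-local}
If $b$ is small enough, then for $0<t\leq t_n$ and $1\leq j\leq q$,
\[
|g^{(j)}(t)|^2\leq C\,b^{2(q+1-j)}\big(b^{2q}+b^{-1}\cE(I_t)\big).
\]
\end{lemma}

\begin{proof}
Write $I=I_t$, and let $\pi$ be the Taylor polynomial of degree $q-1$ of $g'$ at the left end of $I$. If $t\leq\kappa b$, then $\pi=0$. Otherwise $|I|=\kappa b\geq\kappa h$, and Lemma~\ref{lm-quadrature} and Lemma~\ref{lm-elementary}(b) give
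\[
\int_I|\pi|^2\leq2\sum_{t_k\in I}h_k|\pi(t_k)|^2\leq C\sum_{t_k\in I}h_k|g'(t_k)|^2+Cb^{2q}\|g^{(q+1)}\|_I^2 .
\]
In both cases, Lemma~\ref{lm-elementary}(a),(b) yields
\[
\mathcal N:=\sum_{j=1}^qb^{2j-1}\sup_I|g^{(j)}|^2\leq C\sum_{t_k\in I}h_k|g'(t_k)|^2+Cb^{2q}\|g^{(q+1)}\|_I^2 .
\]
The nodes of $I$ have indices below $n$. By Lemma~\ref{lm-adjoint}(d), \eqref{eq-balanced} and \eqref{eq-sigma-b},
\[
h_k|g'(t_k)|^2\leq Ch_kb^{4q}+Cb^{2q}r_k|w_k|^2 .
\]
Since $g^{(q+1)}=G-\sum_ja_jg^{(j)}$, we also have, for $b\leq1$,
\[
b^{2q}\|g^{(q+1)}\|_I^2\leq Cb^{2q}\|G\|_I^2+Cb^{4q+1}+Cb^2\mathcal N .
\]
For small $b$ the last term is absorbed, and $\mathcal N\leq C(b^{4q+1}+b^{2q}\cE(I))$. This is the assertion.
\end{proof}

The measure $\cE$ has mass $O(b^{2q})$. The next lemma says that the last window carries no more than its share of this mass. It plays the role of the contraction estimate of \cite{HMR}.

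\begin{lemma}
\label{lm-forget}
If $b$ is small enough, then $\cE(I_{t_n})\leq Cb^{2q+1}$.
\end{lemma}

\begin{proof}
Let $\lambda\geq\kappa$ be a constant to be chosen, and suppose that $\lambda b\leq1$. Until $\lambda$ is chosen, the constants $C$ do not depend on it. Put
\[
\psi(t)=\exp\Big(\frac{t-t_n}{\lambda b}\Big),\qquad \Theta^2=\int\psi\,\rmd\cE,\qquad \beta^2=\lambda b^{2q+1}.
\]
The weight $\psi$ varies by a factor at most $\rme$ on any interval of length $\kappa b$. Therefore
\[
\int_0^{t_n}\psi\leq\lambda b,\qquad \sum_{k\leq n}h_k\psi(t_k)\leq\rme\lambda b,\qquad \int_0^{t_n}\psi(t)\,\cE(I_t)\,\rmd t\leq\rme\kappa b\,\Theta^2 .
\]
Lemmas~\ref{lm-local} and~\ref{lm-weights} then give
\begin{equation}
\label{eq-weighted}
\|\psi^{1/2}g^{(j)}\|\leq Cb^{q+1-j}(\beta+\Theta)\quad(1\leq j\leq q),\qquad \sum_{k\leq n}\psi(t_k)s_k|w_k|^2\leq C\Theta^2 .
\end{equation}

We apply Lemma~\ref{lm-adjoint}(b) to $\eta(t)=\int_0^t\psi g'$, which satisfies $\jet\eta(0)=0$. Since $\eta-\psi g=-\int_0^t\psi'g$, we have $|\eta-\psi g|\leq Cb^{2q}\psi$. At every node where an update is performed, Lemma~\ref{lm-adjoint}(d) gives
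\[
H_k\jet\eta(t_k)=\psi(t_k)r_kw_k-J_k(\eta-\psi g)(t_k).
\]
It follows that
\begin{equation}
\label{eq-agmon}
\Theta^2=v^\T\eta(t_n)+\sum_{k\leq n}w_k^\T J_k(\eta-\psi g)(t_k)-\int_0^{t_n}G^\T(\cD\eta-\psi G).
\end{equation}
By \eqref{eq-weighted} with $j=1$, the first term is at most
\[
(\lambda b)^{1/2}\|\psi^{1/2}g'\|\leq C\beta(\beta+\Theta).
\]
By \eqref{eq-weighted} and \eqref{eq-balanced}, the second term is at most
\[
Cb^{2q}\sum_{k\leq n}\psi(t_k)|w_k|\leq Cb^{2q}\,\Theta\Big(\sum_{k\leq n}\frac{\psi(t_k)}{s_k}\Big)^{1/2}\leq C\beta\Theta .
\]
For the third term, the Leibniz rule and $\lambda b\leq1$ give
\[
|\cD\eta-\psi G|\leq C\psi\Big(b^{2q}+\sum_{j=1}^q(\lambda b)^{j-q-1}|g^{(j)}|\Big).
\]
By \eqref{eq-weighted}, this term is at most $C\beta\Theta+C\lambda^{-1}\Theta(\beta+\Theta)$. Altogether,
\[
\Theta^2\leq C\beta^2+C\beta\Theta+C\lambda^{-1}\Theta^2 .
\]
Fix $\lambda\geq\max(\kappa,2C)$. Then $\Theta^2\leq C'b^{2q+1}$. Since $\psi\geq1/\rme$ on $I_{t_n}$, the lemma follows.
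\end{proof}

We can now conclude. Lemma~\ref{lm-local} with $j=q$ and Lemma~\ref{lm-forget} give $|g^{(q)}(t_n)|\leq Cb^{q+1}$. Integrating Lemma~\ref{lm-local} and using $\int_0^{t_n}\cE(I_t)\,\rmd t\leq\kappa b\sigma^2$, we get $\|g^{(q)}\|\leq Cb^{q+1}$. As $\jet g(0)=0$, the same bound holds for $\|g^{(j)}\|$ when $j<q$. With $\varphi=\cD y\in\cH^1$, an integration by parts yields
\[
\Big|\int_0^{t_n}G^\T\varphi\Big|=\Big|g^{(q)}(t_n)^\T\varphi(t_n)-\int_0^{t_n}(g^{(q)})^\T\varphi'+\sum_{j=0}^qa_j\int_0^{t_n}(g^{(j)})^\T\varphi\Big|\leq Cb^{q+1}.
\]
On the other hand, by Lemma~\ref{lm-weights}, \eqref{eq-balanced} and \eqref{eq-sigma-b},
\[
\Big|\sum_{k\leq n}w_k^\T\delta_k\Big|^2\leq C\sigma^2\sum_{k\leq n}\frac{|\delta_k|^2}{s_k}\leq C\sum_{k\leq n}h_ku_k^2 .
\]
Insert these bounds in Lemma~\ref{lm-adjoint}(c) and take the supremum over $v$. The predicted version reads
\[
u_n^2\leq Cb^{2q+2}+C\sum_{k<n}h_ku_k^2 ,
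\]
so $u_n\leq Cb^{q+1}$ for all $n$ by the discrete Gronwall lemma. The updated version then gives $|E_0m_n-y(t_n)|\leq Cb^{q+1}$, which proves Theorem~\ref{th-super}.

\section{Special Cases, Discussion}
\label{sec-discussion}

We first specialize the theorems to smooth problems, then to stiff problems and to very irregular grids, and finally examine their sharpness. Assumption~\ref{ass-main}(iii) is in force throughout. The proofs are in Appendix~\ref{anx-special}. We shall refer to two settings.
\begin{itemize}
\item[(U)] The grid is quasi-uniform and the noise is small: $h\leq\vartheta\min_kh_k$ and $0\leq r_k\leq\vartheta h^{2q-1}$, for a fixed $\vartheta\geq1$. We put $b=h$.
\item[(A)] The grid is arbitrary, $b$ is an upper bound for its steps, and $r_k=b^{2q}/h_k$.
\end{itemize}

\subsection*{Smooth problems}

\begin{corollary}
\label{cor-smooth}
Suppose that $f$ is of class $C^{q+1}$ and $J$ is bounded in a neighborhood of the graph of $y$. In either setting (U) or (A), as $b\to0$,
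\[
\max_n|E_0m_n-y(t_n)|=O(b^{q+1}),\qquad \max_n\|E_0P_nE_0^\T\|^{1/2}=O(b^q).
\]
\end{corollary}

Setting (U) includes the noise-free filters used in practice. For them, the corollary answers the question of \cite{KSH} for every $q$, both for the error and for the width of the credible intervals. For $q=1$, the condition on $r_k$ is that of \cite{KSH}, and the order is improved from one to two.

Setting (A) gives an explicit method of any order, with one evaluation of $f$ per step, that needs no condition on the step ratios. The classical convergence theory of variable step multistep methods does assume such conditions \cite[Sec.~III.5]{HNW}.

\subsection*{Stiff problems}

\begin{corollary}
\label{cor-stiff}
Let $f(t,p)=A(t)p+\phi(t,p)$, where $v^\T A(t)v\leq0$ for all $v$, and $\phi$ is $L$-Lipschitz in $p$. Suppose that $y\in\cH^{q+1}$. Take $J=A$ or, if $\phi$ is differentiable in $p$, $J=\partial_yf$. In either setting (U) or (A),
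\[
\max_n|E_0m_n-y(t_n)|\leq C\,b^q\,\|\cD y\| ,
\]
where $C$ depends only on $q$, $(a_j)$, $T$, $L$ and $\vartheta$. If $\phi$ does not depend on $p$, the same bound holds with $b=h$ and $r_k=0$ on every grid.
\end{corollary}

There is no restriction on the step size, and no assumption on the size, the symmetry or the regularity in time of $A(t)$. In the language of \cite{HW}, these filters are B-convergent of order $q$ on this class of problems. By contrast, A-stable linear multistep methods have order at most two. The filters escape this barrier because their coefficients depend on the matrices $J_k$ through the Riccati recursion. The price is the propagation of a covariance matrix of size $(q+1)d$.

\subsection*{Irregular and random grids without noise}

The EK1 tolerates very irregular grids even when $r_k=0$.

\begin{corollary}
\label{cor-random}
Let Assumption~\ref{ass-main} hold with $L=0$, and let $r_k=0$.
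\begin{enumerate}[(a)]
\item There are $c,C>0$ such that $\max_n|E_0m_n-y(t_n)|\leq Ch^q$ whenever $h^2\leq c\min_kh_k$.
\item Let $t_1<\dots<t_{N-1}$ be an ordered sample from the uniform distribution on $(0,T)$. Then $\max_n|E_0m_n-y(t_n)|=O\big((\log N/N)^q\big)$ in probability.
\end{enumerate}
\end{corollary}

\subsection*{Sharpness and limits}

\begin{proposition}
\label{prop-sharp}
Take $d=1$ and $a_0=\dots=a_q=0$.
\begin{enumerate}[(a)]
\item There is $c>0$ such that, for every grid, every method that inspects $f$ only at the grid times has an error at least $cN^{-q}\|\cD y\|$ on some nontrivial problem with $f=f(t)$.
\item For every $q$, there is a polynomial $f=f(t)$ for which the noise-free EK0 on uniform grids has a maximal error at least $ch^{q+1}$, with $c>0$.
\item For $q=2$, $f(t,p)=p$ and $y_0=1$, the error of the noise-free EK0 is unbounded over the grids with a given largest step $h<T$.
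\end{enumerate}
\end{proposition}

Thus the orders in Theorems~\ref{th-stiff} and~\ref{th-super} are optimal under their respective smoothness assumptions, and the noise in setting (A) cannot be removed.

Our results assume an exact initial jet, a constant diffusion coefficient and exact arithmetic. We do not claim order $q+1$ uniformly in the stiffness. On a uniform grid with a larger noise $r_k=h^\alpha$, $0\leq\alpha<2q-1$, Theorem~\ref{th-super} applies with $b=h^{(\alpha+1)/(2q)}$. We do not claim that the resulting order is sharp, and we have not determined the largest noise compatible with order $q$.

\appendix

\subsection{Technical lemmas}
\label{anx-technical}

\begin{lemma}
\label{lm-elementary}
Let $I$ be a bounded interval. The constants below do not depend on $d$.
\begin{enumerate}[(a)]
\item If $\pi$ is an $\RR^d$-valued polynomial of degree at most $2q$, then, with $C=C(q)$,
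\[
\sup_I|\pi^{(i)}|\leq C|I|^{-i}\sup_I|\pi|,\qquad \sup_I|\pi|^2\leq C|I|^{-1}\int_I|\pi|^2 .
\]
\item If $u\in\cH^m(I)$ and $\pi$ is its Taylor polynomial of degree $m-1$ at the left end of $I$, then
\[
\sup_I|(u-\pi)^{(i)}|\leq|I|^{m-i-1/2}\|u^{(m)}\|_I\qquad(0\leq i<m).
\]
\item If $\eta\in\cH^{q+1}(0,\tau)$ with $\tau\leq T$ and $\jet\eta(0)=0$, then $\|\eta^{(q+1)}\|\leq C\|\cD\eta\|$, where $C$ depends only on $q$, $(a_j)$ and $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply scaling and the equivalence of norms to the scalar polynomials $v^\T\pi$ with $|v|=1$. Part (b) is Taylor's formula with the Cauchy--Schwarz inequality. For (c), the formula $\jet\eta(t)=\int_0^t\rme^{(t-u)F}B\,\cD\eta(u)\,\rmd u$ bounds all the derivatives of order at most $q$ by $C\|\cD\eta\|$.
\end{proof}

\begin{lemma}
\label{lm-quadrature}
There is $\kappa=\kappa(q)\geq2$ with the following property. For every half-open interval $I=[\alpha,\alpha')\subset[0,T]$ with $|I|\geq\kappa h$, there are weights $\omega_k\in[0,2h_k]$, indexed by the $k\geq1$ with $t_k\in I$, such that $\sum_k\omega_k\pi(t_k)=\int_I\pi$ for all polynomials $\pi$ of degree at most $2q$.
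\end{lemma}

\begin{proof}
Write $\Sigma(u)=\sum_{t_k\in I}h_ku(t_k)$. Comparing sum and integral on each cell, and bounding the two end pieces separately, we get
\[
\Big|\Sigma(u)-\int_Iu\Big|\leq h\int_I|u'|+3h\sup_I|u| .
\]
For a polynomial of degree at most $4q$, the right side is at most $Ch\sup_I|u|$. By Lemma~\ref{lm-elementary}(a), if $\kappa$ is large then
\[
\Sigma(\pi^2)\geq\frac12\int_I\pi^2\geq c|I|\sup_I|\pi|^2
\]
for all $\pi$ of degree at most $2q$, with $c=c(q)>0$. Hence there is a polynomial $\pi_*$ of degree at most $2q$ such that $\Sigma(\pi_*\pi)=\int_I\pi-\Sigma(\pi)$ for all these $\pi$. Taking $\pi=\pi_*$ gives $\sup_I|\pi_*|\leq Ch/(c|I|)$, which is at most $1$ for large $\kappa$. Put $\omega_k=h_k(1+\pi_*(t_k))$.
\end{proof}

\subsection{A stability result for sampled dissipative equations}
\label{anx-stability}

A smooth function that starts from zero and satisfies a dissipative linear equation at the nodes must be small. The equation may change arbitrarily from one node to the next.

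\begin{theorem}
\label{th-sampling}
Let $\eta\in\cH^{q+1}(0,t_n)$ with $\jet\eta(0)=0$. Let $J_1,\dots,J_{n-1}$ be matrices with $v^\T J_kv\leq\mu|v|^2$ for all $v$, where $\mu\geq0$. Then
\[
\sup_{[0,t_n]}|\eta|\leq C\,\Xi,\qquad \Xi=h^q\|\eta^{(q+1)}\|+\sum_{k=1}^{n-1}h_k\,|\eta'(t_k)-J_k\eta(t_k)| ,
\]
where $C$ depends only on $q$, $T$ and $\mu$.
\end{theorem}

\begin{proof}
Lemma~\ref{lm-elementary}(b) gives $|\eta(t)|\leq t^{q+1/2}\|\eta^{(q+1)}\|$. This proves the theorem when $\mu h>1/8$, so we suppose that $\mu h\leq1/8$. It also shows that $|\eta(t)|\leq C\Xi$ for $t\leq\kappa h$. Put $\bar\eta(t)=\sup_{[0,t]}|\eta|$.

Let $\kappa h\leq t\leq t_n$. Split $[0,t)$ into half-open intervals $I$ with lengths in $[\kappa h,2\kappa h]$, and take on each of them the weights of Lemma~\ref{lm-quadrature}. Put $\theta_I=|I|^{q+1/2}\|\eta^{(q+1)}\|_I$. By the Cauchy--Schwarz inequality,
\[
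\sum_I\theta_I\leq(2\kappa h)^q\sqrt T\,\|\eta^{(q+1)}\|\leq C\Xi .
\]
Let $\pi$ be the Taylor polynomial of degree $q$ of $\eta$ at the left end of $I$. On $I$, Lemma~\ref{lm-elementary}(a),(b) gives
\[
|\eta-\pi|\leq\theta_I,\qquad |\eta'-\pi'|\leq\theta_I/|I|,\qquad |\pi'|\leq C(\bar\eta(t)+\theta_I)/|I| .
\]
Therefore
\[
|\eta^\T\eta'-\pi^\T\pi'|=|\eta^\T(\eta'-\pi')+(\eta-\pi)^\T\pi'|\leq C(\bar\eta(t)+\theta_I)\,\theta_I/|I| .
\]
The quadrature is exact for $\pi^\T\pi'$, and its weights are nonnegative with sum $|I|$. Hence
\[
\int_I\eta^\T\eta'\leq\sum_{t_k\in I}\omega_k\,\eta(t_k)^\T\eta'(t_k)+C(\bar\eta(t)+\theta_I)\,\theta_I .
\]
At each of these nodes, the assumption on $J_k$ gives
\[
\eta(t_k)^\T\eta'(t_k)\leq\mu\,\bar\eta(t_k)^2+\bar\eta(t)\,|\eta'(t_k)-J_k\eta(t_k)| .
\]
We also have $0\leq\omega_k\leq2h_k$ and
\[
\sum_{t_k<t}h_k\bar\eta(t_k)^2\leq\int_0^t\bar\eta(\min(u+h,t))^2\,\rmd u\leq\int_0^t\bar\eta^2+h\,\bar\eta(t)^2 .
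\]
Summing over the intervals, we obtain
\[
\tfrac12|\eta(t)|^2\leq2\mu\int_0^t\bar\eta^2+\tfrac14\bar\eta(t)^2+C\,\Xi\,\bar\eta(t)+C\,\Xi^2 .
\]
This inequality also holds for $t\leq\kappa h$. Its right side is nondecreasing in $t$, so we may replace $|\eta(t)|$ by $\bar\eta(t)$ on the left. Absorbing the two middle terms gives
\[
\bar\eta(t)^2\leq16\mu\int_0^t\bar\eta^2+C\,\Xi^2 ,
\]
and Gronwall's lemma concludes the proof.
\end{proof}

\subsection{Proofs for Section~\ref{sec-discussion}}
\label{anx-special}

\subsubsection{Proof of Corollaries~\ref{cor-smooth} and~\ref{cor-stiff}}
Setting (U) is $(h,\vartheta^{2q})$-balanced and setting (A) is $(b,1)$-balanced. In both, $\Delta\leq Cb^q$ and $\Gamma\leq C$, where $C$ depends only on $q$, $T$ and $\vartheta$.

In Corollary~\ref{cor-smooth}, $y$ is of class $C^{q+2}$. In a tube around its graph, $f$ is Lipschitz in $p$ and $J$ is bounded, so Assumption~\ref{ass-main}(ii) holds with $M=0$. Theorem~\ref{th-super} gives the first bound. By \eqref{eq-order-q} the predictions stay in the tube, and Proposition~\ref{prop-cov} gives the second.

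In Corollary~\ref{cor-stiff}, Assumption~\ref{ass-main}(ii) holds for both choices of $J$ with $\mu=L$, $M=0$, $R=\infty$ and $2L$ in place of $L$. The two conditions of Theorem~\ref{th-stiff} are then void, and \eqref{eq-order-q} gives the result. If $\phi$ does not depend on $p$, then $L=0$, and $\Lambda$ does not depend on $\Gamma$.

\subsubsection{Proof of Corollary~\ref{cor-random}}
Here $\Delta=h^q$, and $\Lambda$ does not depend on the grid. By Theorem~\ref{th-stiff}, it suffices that $h$ and $\Delta^2\Gamma=h^{4q}\sum_k\ell_k^{1-2q}$ be small. Let $h_*=\min_kh_k$. Since $\sum_k\ell_k\leq T$, we have $\Delta^2\Gamma\leq T(h^2/h_*)^{2q}$. Also $h\leq h^2/h_*$. This proves (a).

In (b), each $h_k/T$ has the density $(N-1)(1-x)^{N-2}\leq N$ on $(0,1)$. A union bound gives $h=O(\log N/N)$ in probability. For $0<\varepsilon<1$, it also gives $h_*\geq\varepsilon T/N^2$ with probability at least $1-\varepsilon$. The sum of the $1/h_k$ over the steps longer than $\varepsilon T/N^2$ has expectation at most $N^2T^{-1}\log(N^2/\varepsilon)$. Hence, in probability,
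\[
\sum_k\ell_k^{1-2q}\leq2h_*^{2-2q}\sum_k\frac1{h_k}=O(N^{4q-2}\log N).
\]
Thus $\Delta^2\Gamma=O(N^{-2}(\log N)^{4q+1})$, which tends to $0$.

\subsubsection{Proof of Proposition~\ref{prop-sharp}}
For (a), let $\chi\geq0$ be smooth, nonzero and compactly supported in $(0,1)$. Define $\eta$ by $\eta(0)=0$ and $\eta'(t)=h_k^q\chi((t-t_{k-1})/h_k)$ on $[t_{k-1},t_k]$. Then $\|\eta^{(q+1)}\|^2=T\|\chi^{(q)}\|^2$, and by convexity
\[
\eta(T)=\Big(\int\chi\Big)\sum_kh_k^{q+1}\geq\Big(\int\chi\Big)T^{q+1}N^{-q}.
\]
The vector fields $f=\pm\eta'$ vanish near all the grid times. The method gives the same output for both, and so errs by at least $\eta(T)$ on one of them.

For (b) and (c) we use the entries of $Q_1$, which for a first step of length $h$ are
\[
Q^{ij}=\frac{h^{2q+1-i-j}}{(2q+1-i-j)\,(q-i)!\,(q-j)!},\qquad 0\leq i,j\leq q .
\]
They give $E_0K_1=Q^{01}/Q^{11}=(2q-1)h/(2q^2)$. For $q\geq2$, take $f=t^q/q!$ and $y_0=0$. Then $m_1^-=0$ and
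\[
E_0m_1-y(h)=\frac{(2q-1)\,h^{q+1}}{2q^2\,q!}-\frac{h^{q+1}}{(q+1)!}=\frac{(q-1)\,h^{q+1}}{2q^2\,(q+1)!}.
\]
For $q=1$ and $f=f(t)$, the filter is the trapezoidal rule, whose final error for $f=t^2$ is $Th^2/6$. This proves (b).

For (c), take $t_1=h$ and $t_2=h+\varepsilon$. The first innovation is $h^2/2$ and $E_0K_1=3h/8$. Hence $E_1m_1=p_1$ and $E_0m_1=p_1+3h^3/16$. Row $1$ of $P_1$ vanishes, and $P_1^{02}=-h^3/48$, $P_1^{22}=h/4$. As $\varepsilon\to0$, the second innovation tends to $3h^3/16$, while
\[
E_0K_2=\frac{\varepsilon P_1^{02}+O(\varepsilon^3)}{\varepsilon^2P_1^{22}+O(\varepsilon^3)}\sim-\frac{h^2}{12\,\varepsilon}.
\]
Therefore $E_0m_2\sim-h^5/(64\,\varepsilon)$, which is unbounded.

\end{document}
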